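\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Rational function progressions via sums along curves]{Three term rational function progressions via exponential sums along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Lim counted the progressions $x,x+F(y),x+G(y)$ in subsets of $\Fp$, for rational functions $F,G$ with $1,F,G$ linearly independent. We give a short proof of their theorem, which also improves the saving in the error term from $p^{-1/10}$ to $p^{-1/8}$. Two Cauchy--Schwarz steps, carried out in physical space, lead to a diagonal term and a family of exponential sums along curves. B\'ezout's theorem bounds the former and Bombieri's estimate bounds the latter.
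\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
The theorems of Szemer\'edi \cite{Sz} and of Bergelson and Leibman \cite{BL} produce arithmetic and polynomial progressions in dense sets of integers. Over a finite field, nonlinear progressions can often be counted with a power saving. Bourgain and Chang \cite{BC} did this for $x,x+y,x+y^2$ and for $x,x+y,x+1/y$. They asked for extensions to general pairs of linearly independent polynomials, to longer progressions, and to rational functions.

Pairs of polynomials were treated by Peluse \cite{P1} and by Dong, Li and Sawin \cite{DLS}, with savings of $p^{-1/16}$ and $p^{-1/8}$ respectively, and longer polynomial progressions by Peluse \cite{P2}. For $x,x+y,x+y^2$, where Gauss sums can be evaluated explicitly, Lewko \cite{Le} has reached $p^{-1/4}$. The question on rational functions was settled by Hong and Lim \cite[Theorem 1.1]{HL}, who proved the theorem below with $p^{-1/10}$ in place of $p^{-1/8}$. Lim \cite{Lim} then extended their method to corners, with a smaller saving.

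As in \cite{HL}, the symbol $\E^*_{x,y}$ stands for $p^{-2}$ times the sum over those $x,y\in\Fp$ for which $F(y)$ and $G(y)$ are defined, and $\norm{f}_2^2=p^{-1}\sum_x|f(x)|^2$.

\begin{thm}\label{main}
Suppose that $F,G\in\mathbb{Q}(t)$ and that $1,F,G$ are linearly independent over $\mathbb{Q}$. For every prime $p$ and all $f_0,f_1,f_2:\Fp\to\mathbb{C}$,
\[
\E^*_{x,y}f_0(x)f_1(x+F(y))f_2(x+G(y))=\prod_{i=0}^2\E_x f_i(x)+O_{F,G}\bigl(p^{-1/8}\norm{f_0}_2\norm{f_1}_2\norm{f_2}_2\bigr).
\]
\end{thm}

Taking each $f_i$ to be the indicator function of a set gives the next statement, which was proved in \cite{HL} with the threshold $p^{1-1/15}$.

\begin{thm}
For $F,G$ as above and $A\subset\Fp$, the number of pairs $(x,y)$ such that $x$, $x+F(y)$, $x+G(y)$ are defined and lie in $A$ is
\[
|A|^3/p+O_{F,G}\bigl(p^{3/8}|A|^{3/2}\bigr).
\]
In particular, it is at least $|A|^3/(2p)$ when $|A|\geq C_{F,G}\,p^{1-1/12}$, for a suitable constant $C_{F,G}$.
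\end{thm}

The difficulty is the following. After a Fourier expansion and two Cauchy--Schwarz steps, one meets exponential sums with rational phases over a threefold. Hong and Lim avoid these sums (see \cite[Remark 3.2]{HL}) by a third Cauchy--Schwarz step, which gives $U^2$ control in terms of the number of points on a variety in eight variables. They split that variety into five pieces and bound them using complex analytic dimension theory, reduction modulo $p$ and a differential equation. A degree lowering argument, based on a level set decomposition, then yields the asymptotic formula.

Our observation is that the threefold sums come from the choice of basis. What is needed is the norm of a bilinear form, and this norm is unchanged by the Fourier transform. If it is estimated in physical space, only sums along \emph{curves} appear. Moreover, the points at which such a curve or its phase degenerates can be collected into a diagonal term that needs no cancellation. The eight variable variety and its decomposition, the Gowers norm and the degree lowering step all become unnecessary. The only deep input is Bombieri's estimate \cite{Bo}. Its one variable case, which is also used in \cite{HL}, is enough if one only wants $p^{-1/10}$; see Remark \ref{onevar}.

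Section \ref{sec:conv} fixes notation and states Bombieri's estimate. Section \ref{sec:red} reduces the problem to bilinear forms, Section \ref{sec:bil} bounds these forms, and Section \ref{sec:final} concludes.

\subsection{Attribution}
The reduction to bilinear forms indexed by a frequency $h$, followed by a split into diagonal and off-diagonal terms, is the scheme of Dong, Li and Sawin \cite[Section 2]{DLS}, who run it on the Fourier side. Up to a permutation of the three terms of the progression, the determinant \eqref{jac} is the one computed by Hong and Lim \cite[Section 4]{HL}, and Proposition \ref{diag} replaces their analysis of its zero set. That proposition uses the standard device of intersecting a curve in an algebraic group with its translates; compare \cite{FFK}. For polynomial corners, Li, Shen, Truong and Wu \cite{LSTW} study a map from the threefold to $\mathbb{A}^3$ analogous to the one behind Proposition \ref{off}. They estimate the threefold sums by Katz--Laumon theory, and use sums along curves on an exceptional set. We use no result from these papers.

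\section{Convention}\label{sec:conv}

\subsection{Notation}
Fix $F,G$ as in Theorem \ref{main}. Unless otherwise indicated, implied constants depend only on $F,G$, and sums and averages $\E$ run over $\Fp$. Put
\[
H=G-F,\qquad R=H'/F'.
\]
The function $R$ is nonconstant, since $H'=cF'$ would make $G-(1+c)F$ constant.

Theorem \ref{main} is trivial for bounded $p$, so we take $p$ large in terms of $F,G$. Then, modulo $p$, the functions $1,F,G$ remain linearly independent and $R$ remains nonconstant. In particular, each of $F,G,H$ takes any given value $O(1)$ times. Let
\[
U=\{y\in\Fp: F(y),G(y)\text{ are defined and }F'(y)H'(y)\neq0\}.
\]
This set omits $O(1)$ elements of $\Fp$, and $R$ maps it into $\Fp^\times$.

\subsection{Fourier Analysis Notation}
We write $e_p(x)=e^{2\pi ix/p}$ and $\widehat f(a)=\E_xf(x)e_p(-ax)$, so that $f(x)=\sum_a\widehat f(a)e_p(ax)$ and $\sum_a|\widehat f(a)|^2=\norm{f}_2^2$. We also write $\Delta_sf(x)=f(x+s)\overline{f(x)}$.

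\subsection{Algebraic Geometry Input}
Besides B\'ezout's theorem and the Jacobian criterion for smoothness, we need one classical result.

\begin{thm}[Bombieri]\label{bombieri}
Let $P_1,\dots,P_k,M,N\in\Fp[t_1,\dots,t_n]$ have degree at most $d$, and let $C=\{P_1=\dots=P_k=0,\ N\neq0\}\subset\overline{\mathbb{F}}_p^{\,n}$. If every irreducible component of $C$ is a curve on which $\phi=M/N$ is nonconstant, then
\[
\sum_{t\in C\cap\Fp^n}e_p(\phi(t))\ll_{n,k,d}p^{1/2}.
\]
\end{thm}

This is \cite[Theorem 6]{Bo} for the polynomial $t_0M$ on the closed curve $\{P_1=\dots=P_k=0,\ t_0N=1\}$, whose degree is bounded by B\'ezout's theorem. Bombieri excludes phases that equal $g^p-g$ on some component. A nonconstant function of that form has degree at least $p$, so this case does not arise for large $p$.

The one variable case $n=1$, $k=0$ and the linear independence of $1,F,G$ give
\begin{equation}\label{weil}
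K(a,b):=\frac1p\sum_{y\in U}e_p\bigl(aF(y)+bG(y)\bigr)=1_{a=b=0}+O(p^{-1/2}).
\end{equation}

\section{Reduction to Bilinear Forms}\label{sec:red}

In this section we bound the dual function
\[
\D_{f_1,f_2}(x)=\frac1p\sum_{y\in U}f_1(x+F(y))f_2(x+G(y))
\]
in terms of a family of bilinear forms. For a pair $w=(y,z)\in U^2$, set
\[
u(w)=F(y)-F(z),\qquad v(w)=G(y)-G(z).
\]
Let $W=\{w\in U^2:v(w)\neq0\}$, which omits $O(p)$ pairs. For $h\in\Fp$ and $\alpha,\beta:\Fp\to\mathbb{C}$, define
\[
B_h(\alpha,\beta)=\frac1{p^2}\sum_{w=(y,z)\in W}\alpha(u(w))\,\beta(v(w))\,e_p(hH(z)),
\]
and let $\norm{B_h}$ be the maximum of $|B_h(\alpha,\beta)|$ subject to $\norm{\alpha}_2=\norm{\beta}_2=1$.

\begin{prop}\label{reduction}
If $\norm{f_1}_2,\norm{f_2}_2\leq1$ and $\E_xf_2(x)=0$, then
\[
\norm{\D_{f_1,f_2}}_2^2\ll p^{-1}+\max_{h\neq0}\norm{B_h}.
\]
\end{prop}

\begin{proof}
Write $g_y(x)=f_1(x+F(y))f_2(x+G(y))$, so that the left side is $p^{-2}\sum_{y,z\in U}\E_xg_y(x)\overline{g_z(x)}$. Each $y$ has $G(y)=G(z)$ for only $O(1)$ values of $z$. As $2|g_yg_z|\leq|g_y|^2+|g_z|^2$, the pairs outside $W$ contribute
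\[
\ll\frac1{p^2}\sum_{y\in U}\norm{g_y}_2^2=\frac1{p^2}\,\E_x|f_1(x)|^2\sum_{y\in U}|f_2(x+H(y))|^2\ll p^{-1}.
\]
For $w=(y,z)\in W$, we use the identity
\[
g_y(x)\overline{g_z(x)}=\Delta_{u(w)}f_1(x+F(z))\,\Delta_{v(w)}f_2(x+G(z)).
\]
Expand both factors in Fourier series and average over $x$. With $\alpha_h(s)=\widehat{\Delta_sf_1}(-h)$ and $\beta_h(s)=\widehat{\Delta_sf_2}(h)$, this gives
\begin{equation}\label{expand}
\norm{\D_{f_1,f_2}}_2^2=\sum_hB_h(\alpha_h,\beta_h)+O(p^{-1}).
\end{equation}
By Parseval's identity, $\sum_h\norm{\alpha_h}_2^2=\E_s\norm{\Delta_sf_1}_2^2=\norm{f_1}_2^4\leq1$, and likewise for $\beta_h$. Hence $\sum_h\norm{\alpha_h}_2\norm{\beta_h}_2\leq1$, and the terms with $h\neq0$ contribute at most $\max_{h\neq0}\norm{B_h}$.

Finally, $\alpha_0(s)=\sum_a|\widehat{f_1}(a)|^2e_p(as)$ and $\beta_0(s)=\sum_{b\neq0}|\widehat{f_2}(b)|^2e_p(bs)$ are bounded by $1$. Restoring the $O(p)$ pairs outside $W$ and using \eqref{weil}, we get
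\begin{equation}\label{zero}
B_0(\alpha_0,\beta_0)=\sum_a\sum_{b\neq0}|\widehat{f_1}(a)|^2|\widehat{f_2}(b)|^2|K(a,b)|^2+O(p^{-1})\ll p^{-1},
\end{equation}
as required.
\end{proof}

\section{Bilinear Estimates}\label{sec:bil}

The aim of this section is the following bound.

\begin{thm}\label{bilinear}
For every $h\neq0$, we have $\norm{B_h}\ll p^{-1/4}$.
\end{thm}

Removing $\beta$ by the Cauchy--Schwarz inequality leaves a sum over $w_1=(y_1,z_1)$ and $w_2=(y_2,z_2)$ with $v(w_1)=v(w_2)$. We split this sum according to whether the ratio
\[
r(w)=R(y)/R(z)\in\Fp^\times,\qquad w=(y,z),
\]
also agrees at $w_1$ and $w_2$. The terms where it agrees are few, and the other terms exhibit cancellation.

\begin{prop}\label{diag}
For all $b,c\in\Fp^\times$, there are $O(1)$ pairs $w\in W$ with $v(w)=b$ and $r(w)=c$.
\end{prop}

\begin{proof}
The functions $G,R\in\mathbb{Q}(t)$ satisfy a nonzero polynomial relation over $\mathbb{Z}$. Reducing it modulo $p$ and passing to a factor, we obtain an irreducible $Q\in\Fp[X,Y]$ of degree $O(1)$ with $Q(G,R)=0$. If $w=(y,z)$ is as in the statement, then $G(y)=G(z)+b$ and $R(y)=cR(z)$. So $(G(z),R(z))$ is a common zero of the irreducible polynomials
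\[
Q(X,Y)\quad\text{and}\quad Q(X+b,cY).
\]
If they are not proportional, then B\'ezout's theorem leaves $O(1)$ values for $G(z)$, hence for $G(y)$, and hence $O(1)$ pairs $w$.

Suppose instead that $Q(X+b,cY)=\lambda Q(X,Y)$ with $\lambda\in\Fp^\times$. Iterating $p-1$ times gives $Q(X-b,Y)=Q(X,Y)$. Then $Q(X,Y)-Q(0,Y)$, as a polynomial in $X$ of degree less than $p$, vanishes at all $p$ multiples of $b$, so it is zero. Thus $Q$ involves only $Y$, and $Q(G,R)=0$ forces $R$ to be constant, a contradiction.
\end{proof}

\begin{prop}\label{off}
For $h,a_1,a_2\in\Fp$, let $S_h(a_1,a_2)$ be the sum of $e_p\bigl(h(H(z_1)-H(z_2))\bigr)$ over all $w_1,w_2\in W$ with
\begin{equation}\label{curve}
u(w_1)=a_1,\qquad u(w_2)=a_2,\qquad v(w_1)=v(w_2),\qquad r(w_1)\neq r(w_2).
\end{equation}
If $h\neq0$, then $S_h(a_1,a_2)\ll p^{1/2}$.
\end{prop}

\begin{proof}
Let $C\subset\overline{\mathbb{F}}_p^{\,4}$ be defined by \eqref{curve} together with the inequations that express $w_1,w_2\in W$, and let $\phi=H(z_1)-H(z_2)$. After clearing denominators, $C$ and $h\phi$ are given as in Theorem \ref{bombieri} by polynomials of degree $O(1)$.

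We claim that the four functions
\[
u(w_1),\qquad u(w_2),\qquad v(w_1)-v(w_2),\qquad\phi
\]
have linearly independent differentials at every point of $C$. Adding $u(w_2)-u(w_1)+\phi$ to the third function turns it into $H(y_1)-H(y_2)$. So their Jacobian determinant in the variables $y_1,z_1,y_2,z_2$ is
\begin{equation}\label{jac}
\begin{split}
&\begin{vmatrix}
F'(y_1)&-F'(z_1)&0&0\\
0&0&F'(y_2)&-F'(z_2)\\
H'(y_1)&0&-H'(y_2)&0\\
0&H'(z_1)&0&-H'(z_2)
\end{vmatrix}\\[3pt]
&\qquad=F'(y_1)F'(y_2)H'(z_1)H'(z_2)\bigl(r(w_1)-r(w_2)\bigr).
\end{split}
\end{equation}
This does not vanish anywhere on $C$, which proves the claim.

The independence of the first three differentials shows that $C$ is empty or a smooth curve, possibly reducible. The independence of all four shows that $d\phi$ is nonzero on every tangent line of $C$. Hence $h\phi$ is nonconstant on every component, and Theorem \ref{bombieri} applies.
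\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
Let $\norm{\alpha}_2=\norm{\beta}_2=1$. Group the terms of $B_h$ by the value of $v(w)$ and apply the Cauchy--Schwarz inequality. Since $\sum_s|\beta(s)|^2=p$, we obtain
\[
p^3|B_h(\alpha,\beta)|^2\leq\sum_{\substack{w_1,w_2\in W\\ v(w_1)=v(w_2)}}\alpha(u(w_1))\,\overline{\alpha(u(w_2))}\,e_p\bigl(h(H(z_1)-H(z_2))\bigr)=\Sigma_{\mathrm{diag}}+\Sigma_{\mathrm{off}},
\]
where $\Sigma_{\mathrm{diag}}$ collects the terms with $r(w_1)=r(w_2)$. By Proposition \ref{diag}, each $w\in W$ occurs in $O(1)$ of these terms. Also $u$ takes each value $O(p)$ times. The inequality $2|st|\leq|s|^2+|t|^2$ therefore gives
\[
\Sigma_{\mathrm{diag}}\ll\sum_{w\in W}|\alpha(u(w))|^2\ll p\sum_a|\alpha(a)|^2=p^2.
\]
By Proposition \ref{off},
\[
\Sigma_{\mathrm{off}}=\sum_{a_1,a_2}\alpha(a_1)\overline{\alpha(a_2)}\,S_h(a_1,a_2)\ll p^{1/2}\Bigl(\sum_a|\alpha(a)|\Bigr)^2\leq p^{5/2}.
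\]
Thus $|B_h(\alpha,\beta)|^2\ll p^{-1/2}$.
\end{proof}

\section{Final Arguments}\label{sec:final}

It remains to extract the main term.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\norm{f_i}_2=1$ for each $i$. Then $|f_0|\leq p^{1/2}$ pointwise, so by the Cauchy--Schwarz inequality in $x$, a single value of $y$ contributes at most $p^{-1/2}$ to the average in the theorem. That average is therefore $\E_xf_0(x)\D_{f_1,f_2}(x)+O(p^{-1/2})$.

Write $f_2=m+f$, where $m=\E_xf_2(x)$. Then $|m|\leq1$, $\norm{f}_2\leq1$, and $f$ has mean zero. We have
\[
\E_xf_0(x)\D_{f_1,f_2}(x)=m\sum_a\widehat{f_0}(-a)\widehat{f_1}(a)K(a,0)+\E_xf_0(x)\D_{f_1,f}(x).
\]
By \eqref{weil} and Parseval's identity, the first term is $\prod_{i=0}^2\E_xf_i(x)+O(p^{-1/2})$. The second has absolute value at most $\norm{\D_{f_1,f}}_2$, which is $O(p^{-1/8})$ by Proposition \ref{reduction} and Theorem \ref{bilinear}.
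\end{proof}

\begin{rem}\label{onevar}
The saving $p^{-1/10}$ of \cite{HL} can be recovered with no exponential sum estimate other than \eqref{weil}. By \eqref{jac}, each fibre of $\phi$ on $C$ consists of isolated solutions of four equations in four unknowns, so it has $O(1)$ points by B\'ezout's theorem. Orthogonality then gives $\sum_h|S_h(a_1,a_2)|^2\ll p^2$ for all $a_1,a_2$. Hence
\[
\sum_{a_1,a_2}|S_h(a_1,a_2)|^2\leq p^{16/5}
\]
for all but $O(p^{4/5})$ values of $h$. When this bound holds, the Cauchy--Schwarz inequality gives $|\Sigma_{\mathrm{off}}|\leq p^{13/5}$, so $\norm{B_h}\ll p^{-1/5}$. For each remaining $h$, the computation \eqref{zero} becomes
\[
B_h(\alpha_h,\beta_h)=\sum_a\sum_{b\neq0,h}\widehat{f_1}(a)\overline{\widehat{f_1}(a+h)}\,\widehat{f_2}(b)\overline{\widehat{f_2}(b-h)}\,K(a,b)\overline{K(a+h,b-h)}+O(p^{-1}),
\]
which is $O(p^{-1})$ by \eqref{weil}. So the right side of \eqref{expand} is $O(p^{-1/5})$, and the proof above gives the error term $O(p^{-1/10})$.
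\end{rem}

\end{document}
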